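# Optimal slope inequalities for stable and polarized families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Codogni, Tasin and Viviani proved slope inequalities for KSB-stable families and for polarized fibrations over a curve. We find the optimal constant for families of stable surface pairs, for every coefficient set; without boundary it is $274/143^2$. In every dimension we remove their DCC hypothesis and determine exactly which coefficient sets admit a slope inequality. For polarized fibrations we prove a sharp inequality that is independent of the dimension, and we find the optimal leading constant in the subcanonical case. Finally, we show that the optimal slope for families of surfaces of general type of large volume is asymptotically $26/5$.

## 1. Known and new results

We work over $\mathbb C$. Throughout, $f\colon X\to T$ is a projective fibration of relative dimension $n$ over a smooth projective curve. Its general fibre, and the numerical class of that fibre, are denoted by $F$. For a $\mathbb Q$-divisor $D$ we put $\mathcal O(D)=\mathcal O(\lfloor D\rfloor)$.

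### 1.1. Stable families

Let $I\subset(0,1]\cap\mathbb Q$, possibly empty, and put $c=\inf(I\cup\{1\})$. Let $\sigma(n,I)$ be the largest constant such that
$$(K_{X/T}+\Delta)^{n+1}\ge\sigma(n,I)\,\deg f_*\mathcal O_X(K_{X/T}+\Delta)$$
for all KSB-stable families of relative dimension $n$ with coefficients in $I$.

Theorem A of Codogni–Tasin–Viviani [CTV] says that $\sigma(n,I)\ge b(n,I)^{-n}$ if $I$ satisfies the DCC. Here $b(n,I)$ is the non-explicit birationality constant of Hacon–McKernan–Xu [HMX].

Liu [Liu] (see also [ALS]) showed that the least volume of a stable surface pair with $p_g=1$ and coefficients at least $w$ is
$$\vartheta(w)=\begin{cases}w^2/42,& w\le 7/13,\\ -\frac{11}6w^2+2w-\frac7{13},&7/13\le w\le 6/11,\\ 1/143,& w\ge 6/11.\end{cases}$$
For families of such surfaces, this and the standard estimate (2.2) below give the slope bound $\vartheta(c)$. That bound is not optimal.

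Fix an integer $b_n\ge n+1$ such that $|b_n(K_Y+B)|$ is birational for every $n$-dimensional projective lc pair with $B$ reduced and $K_Y+B$ big [HMX, Theorem 1.3]. Let $\alpha_0,\alpha_1,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, and put $\Pi_n=\alpha_0\cdots\alpha_n$.

**Theorem 1.** *Let $I$ be arbitrary.*

*(a) We have*
$$\sigma(2,I)=\Psi(c):=3\int_0^1\vartheta(\min\{u,c\})\,du=\begin{cases}c^2(3-2c)/42,&c\le 7/13,\\ \frac{11}3c^3-\frac{17}2c^2+6c-\frac{224}{169},&7/13\le c\le 6/11,\\ 274/20449,&c\ge 6/11.\end{cases}$$

*(b) For every $n\ge1$,*
$$\frac{c^n(n+1-nc)}{b_n^{\,n}}\le\sigma(n,I)\le\frac{c^n(n+1-nc)}{\Pi_n^{\,n-1}},$$
*where the upper bound assumes $I\ne\emptyset$. In particular, $\sigma(n,I)>0$ if and only if $I$ is bounded away from $0$.*

### 1.2. Polarized families

Let $X$ be normal and let $L$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor. Assume that $L$ and $f_*\mathcal O(L)$ are nef and that $|L_F|$ defines a generically finite map. Put
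$$\lambda=\deg f_*\mathcal O(L),\qquad r=h^0(F,L_F),\qquad d=P^n,$$
where $P$ is the free moving part of $|L_F|$ on a resolution. Thus $d=L_F^n$ if $L_F$ is Cartier and globally generated.

Put $\epsilon=2$ if $n\ge2$ and $F$ is not uniruled, or if $n=1$ and $\lfloor L_F\rfloor$ is special. Otherwise put $\epsilon=1$. Extending work of Xiao [Xi], Cornalba–Harris [CH] and Ohno [Oh], the authors of [CTV] prove (Theorem E(1),(2) and §4)
$$L^{n+1}\ge\frac{2\epsilon d}{d+\epsilon n}\,\lambda\ge2\epsilon\,\frac{r-n}{r}\,\lambda,$$
with $\kappa(F)\ge0$ in place of non-uniruledness. They leave open whether this is sharp for $n\ge2$.

**Theorem 2.** *(a) Under these assumptions,*
$$L^{n+1}\ge\frac{2\epsilon d}{d+\epsilon}\,\lambda\ge2\epsilon\,\frac{r-n}{r-n+1}\,\lambda .$$
*For all $n\ge2$, $r>n$ and $\epsilon\in\{1,2\}$, there is a family with $\lambda>0$ and equality throughout.*

*(b) If $L$ is Cartier and $f$-globally generated, then for every $m\ge1$*
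$$\deg f_*\mathcal O(mL)\le A_n(m,d)\,L^{n+1},\qquad A_n(m,d):=\binom{m+n}{n+1}-\frac{d-1}{2d}\binom{m+n-1}{n}.$$
*This is sharp for all $n,m,d$.*

Part (a) improves Theorems B(1), C(1) and D(2),(3) of [CTV], which are deduced from Theorem E. Part (b) gives an asymptotically optimal form of Theorem C(1); see Corollary 4.1.

Suppose next that

$(\mathrm S)$ $\quad n\ge2$, $|L_F|$ is birational, $F$ has canonical singularities, and $K_F-sL_F\ge0$ for an integer $s\ge0$.

Put $k=n+s+1$. Theorem E(3),(4) of [CTV] follows from their inequality
$$\lambda\le\Big(\frac1{2(k-1)}+\frac{n+2}{2d}\Big)L^{n+1}.$$
The next bound is stronger for all $n,s,d$.

**Theorem 3.** *Under $(\mathrm S)$,*
$$\lambda\le\Big(\frac{k^2+1}{2k^3}+\frac2d\Big)L^{n+1}.$$
*For every $n\ge2$ and $s\ge0$, the constant $(k^2+1)/2k^3$ is optimal.*

For relatively minimal threefolds fibred by surfaces of general type, the best bound I know without further hypotheses is that of Hu–Zhang [HZ]:
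$$\deg f_*\omega_{X/T}\le\Big(\frac14+\frac1{K_F^2}\Big)K_{X/T}^3 .$$
Barja [Ba] has stronger bounds under restrictions on $F$. Hu and Zhang also construct families whose slopes tend to $26/5$ as $K_F^2\to\infty$. We close the gap between $4$ and $26/5$.

**Theorem 4.** *Let $X$ be a threefold with canonical singularities, with $K_X$ $f$-nef and $F$ of general type. Then*
$$\deg f_*\omega_{X/T}\le\Big(\frac5{26}+\frac3{K_F^2}\Big)K_{X/T}^3 ,$$
*and the constant $5/26$ is optimal.*

This improves the Hu–Zhang bound when $K_F^2\ge35$. I do not claim that the error terms in Theorems 3 and 4 are optimal, and I do not determine $\sigma(n,I)$ exactly for $n\ge3$.

## 2. Tools

We omit pull-backs from the notation when no confusion can arise. We repeatedly use that a product of nef divisors and one pseudo-effective divisor is nonnegative. We also use the following results.

**(T1)** [La, §6.4]. A vector bundle $\mathcal E$ on $T$ is nef if and only if $\mu_{\min}(\mathcal E)\ge0$, and ample if and only if $\mu_{\min}(\mathcal E)>0$. The class $\mathcal O_{\mathbb P(\mathcal E)}(1)-\mu_{\min}(\mathcal E)F$ is nef. Harder–Narasimhan filtrations commute with finite pull-back.

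Let $\mathcal E^{\ge t}$ be the largest subsheaf with $\mu_{\min}\ge t$. Then
$$\deg_+\mathcal E:=\deg\mathcal E^{\ge0}=\int_0^\infty\operatorname{rk}\mathcal E^{\ge t}\,dt$$
is the largest degree of a subsheaf of $\mathcal E$. It is monotone under inclusion and subadditive in exact sequences.

**(T2)** [BP]. An ample bundle on $T$ becomes globally generated on some finite cover. Hence, for rational $t<\mu_{\min}(\mathcal E)$, there are a finite cover $\tau$ and a line bundle $\mathcal N$ of degree $t\deg\tau$ such that $\tau^*\mathcal E\otimes\mathcal N^{-1}$ is globally generated.

**(T3)** (Viehweg, Campana; see [Fu, Theorem 1.1].) Let $(X,\Theta)$ be a projective lc pair with $m(K_X+\Theta)$ Cartier, and let $g\colon X\to S$ be a surjection onto a smooth projective variety. Then $\mathcal G=g_*\mathcal O(m(K_{X/S}+\Theta))$ is weakly positive. That is, for every ample $A$ and every $i>0$, some $(\operatorname{Sym}^{ij}\mathcal G)^{**}\otimes\mathcal O(jA)$ with $j>0$ is generically globally generated. On a curve this means that $\mathcal G$ is nef.

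### Xiao's filtration

Let $X$ be smooth, $L$ a nef $\mathbb Q$-divisor, and $\mathcal E\subset f_*\mathcal O(L)$ a nonzero nef subsheaf. After blowing up, the image of $f^*\mathcal E$ in $\mathcal O(L)$ is a line bundle $\mathcal O(M)$. We say that $\mathcal E$ *generates* $M$. Then $M$ is nef and $M\le L$.

Let $\mathcal E_1\subset\dots\subset\mathcal E_\ell=\mathcal E$ be the Harder–Narasimhan filtration, with ranks $r_i$ and slopes $\mu_1>\dots>\mu_\ell\ge0$. We may assume that each $\mathcal E_i$ generates a divisor $M_i$. Put
$$M_{\ell+1}=L,\quad\mu_{\ell+1}=0,\quad t_i=\mu_i-\mu_{i+1},\quad N_i=M_i-\mu_iF,\quad P_i=M_i|_F .$$
Then $\deg\mathcal E=\sum r_it_i$, the $N_i$ are nef, and $N_{i+1}-N_i-t_iF$ is effective. Hence
$$N_{i+1}^{n+1}-N_i^{n+1}\ge t_i\sum_{a=0}^nP_i^aP_{i+1}^{n-a}.\tag{2.1}$$
Intersecting the pseudo-effective classes $L-\mu_1F$ and $N_\ell-(\mu_1-\mu_\ell)F$ with $L^n$ and $N_\ell^n$, respectively, gives
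$$L^{n+1}\ge\mu_1L_F^n,\qquad M^{n+1}\ge(\mu_1+n\mu_\ell)M_F^n.\tag{2.2}$$

**Lemma 2.1** (Xiao's argument). *Let $n=1$ and $d=\deg M_F$. Let $\epsilon=1$, or let $\epsilon=2$ and $d\le2g(F)-2$. Then*
$$d\ge\epsilon(\operatorname{rk}\mathcal E-1),\qquad M^2\ge\frac{2\epsilon d}{d+\epsilon}\deg\mathcal E .$$

*Proof.* Riemann–Roch and Clifford's theorem give $\deg P_i\ge\epsilon(r_i-1)$. Take $L=M$ and sum (2.1), using $r_{i+1}\ge r_i+1$ for $i<\ell$. This gives $M^2\ge\epsilon(2\deg\mathcal E-\mu_1-\mu_\ell)$. By (2.2), $M^2\ge d(\mu_1+\mu_\ell)$. Now eliminate $\mu_1+\mu_\ell$. ∎

## 3. Proof of Theorem 1

### 3.1. An integral lower bound

Let $f\colon(X,\Delta)\to T$ be KSB-stable with $X$ normal, so that $(X,\Delta)$ is lc. Put $L=K_{X/T}+\Delta$, which is nef by (T3), and $r=\operatorname{rk}f_*\mathcal O(L)$.

Suppose that $\mathcal N\subset f_*\mathcal O(L)$ is a line bundle of degree $\mu>0$. It defines a rational section $\omega$ of $K_{X/T}-f^*\mathcal N$ with $\operatorname{div}\omega+\Delta\ge0$. Take a log resolution $X'$ of $\Delta$ and $\operatorname{div}\omega$. Let $\Delta'=\sum\delta_EE$ be the strict transform of $\Delta$ plus the reduced exceptional divisor. Then $K_{X'/T}+\Delta'-L$ is effective and exceptional. On $X'$ put
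$$a_E=1+\operatorname{ord}_E\omega,\qquad D=\operatorname{div}\omega+\Delta'=\sum d_EE,\qquad D_u=\sum\min\{ua_E,d_E\}E$$
for $0\le u\le1$. Thus $d_E=a_E-1+\delta_E\ge0$, and $a_E$ is a nonnegative integer. Let $F$ be a very general fibre of $X'$.

**Proposition 3.1.** *We have $L^{n+1}\ge\mu J$, where $J=(n+1)\int_0^1\operatorname{vol}(D_u|_F)\,du$.*

Adding an effective divisor to the boundary to gain positivity goes back to Esnault–Viehweg [EV]; see also [CPT]. Here we truncate each coefficient at $1$ instead of stopping at the log canonical threshold. We then integrate over the Harder–Narasimhan filtration, as in H. Chen's work [Ch].

*Proof.* For rational $u\in(0,1]$ put
$$\Delta_u=\sum\min\Big\{1,\ \delta_E+\frac{1-u}{u}d_E\Big\}E .$$
The pair $(X',\Delta_u)$ is lc, and $u(\operatorname{div}\omega+\Delta_u)=D_u\le D$. By (T3), $f_*\mathcal O(mD_u)\otimes\mathcal N^{mu}$ is nef for sufficiently divisible $m$. Therefore the subsheaf
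$$f_*\mathcal O(mD_u)\otimes\mathcal N^m\subset f_*\mathcal O(mD)\otimes\mathcal N^m=f_*\mathcal O(mL)$$
has $\mu_{\min}\ge m(1-u)\mu$. Since $f_*\mathcal O(mL)$ is nef, (T1) gives, for fixed $N$ and sufficiently divisible $m$,
$$\deg f_*\mathcal O(mL)\ge\frac{m\mu}N\sum_{i=1}^{N-1}h^0\big(F,mD_{i/N}|_F\big).$$
The left side is $m^{n+1}L^{n+1}/(n+1)!+O(m^n)$, because $L$ is $f$-ample. Let $m\to\infty$ and then $N\to\infty$. ∎

Let $\sigma_0$ be either of the lower bounds claimed in Theorem 1. It suffices to prove
$$J\ge r\sigma_0.\tag{3.1}$$
Indeed, finite base change preserves KSB-stability, normality and $r$, and the pull-back of $f_*\mathcal O(L)$ embeds in the new direct image. If $\mu_{\max}(f_*\mathcal O(L))>0$, apply (T2) to the first step of the Harder–Narasimhan filtration. This allows us to take $\mu/\deg\tau$ arbitrarily close to $\mu_{\max}$. So (3.1) gives
$$L^{n+1}\ge\sigma_0\,r\max\{\mu_{\max},0\}\ge\sigma_0\deg_+f_*\mathcal O(L).$$

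If $X$ is not normal, make a base change so that each component has irreducible general fibre, and normalize. We obtain KSB-stable families $f_i\colon(X_i,\Delta_i)\to T$ with coefficients in $I\cup\{1\}$. Their log canonical divisors satisfy $L^{n+1}=\sum L_i^{n+1}$ and $f_*\mathcal O(L)\subset\bigoplus f_{i*}\mathcal O(L_i)$. Summing gives the inequality for $X$.

In §§3.2–3.3 we restrict $\omega,\Delta',D,D_u$ to $F$ and keep the same notation. Then $D$ is big, $h^0(F,D)=r$, and every nonzero $\delta_E$ is at least $c$.

### 3.2. The lower bound in any dimension

Put $D^\circ=\operatorname{div}\omega+\lceil\Delta'\rceil\ge D$, with coefficients $d_E^\circ\le a_E$. If $a_E=0$, then $d_E=d_E^\circ=0$. If $a_E\ge1$, then $d_E\ge c\,d_E^\circ$. Hence $D_u\ge\min\{u,c\}D^\circ$, and
$$J\ge c^n(n+1-nc)\operatorname{vol}(D^\circ).$$
The system $|b_nD^\circ|$ is birational and has dimension at least $b_n(r-1)$. The lower bound for the degree of a nondegenerate variety gives
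$$b_n^{\,n}\operatorname{vol}(D^\circ)\ge\max\{1,\ b_n(r-1)+1-n\}\ge r,$$
since $b_n\ge n+1$. This proves the lower bound in (b).

### 3.3. The lower bound for surfaces

Let $n=2$ and let $B$ be the reduced divisor supported on $\Delta'+D$. Put
$$D^*=\operatorname{div}\omega+B=\sum_{d_E>0}a_EE,\qquad V=\operatorname{vol}(D^*)=\operatorname{vol}(K_F+B),\qquad\gamma=\min\{c,\tfrac12\}.$$
If $d_E>0$ and $a_E=1$, then $d_E\ge c$. If $a_E\ge2$, then $d_E\ge a_E/2$. So $D_u\ge\min\{u,\gamma\}D^*$, and
$$J\ge\gamma^2(3-2\gamma)V.$$
Since $1/48>274/20449$, this gives $J\ge r\Psi(c)$ whenever $V\ge r/24$. Assume from now on that $V<r/24$.

**Step 1: $r=1$.** Suppose $r\ge2$. For this step only, blow up so that the moving part $P$ of $|K_F+B|$ is free, adding the exceptional curves to $B$. This does not change $V$. If $P^2>0$, then $V\ge\max\{1,r-2\}\ge r/3$, a contradiction.

Otherwise $P\equiv eG$, where $G$ is a fibre of a fibration $F\to C$ and $e\ge r-1$. Since $\deg K_C\ge-2$, the class $4(K_F+B)-(K_{F/C}+B+eG)$ is pseudo-effective. By (T3) and Riemann–Roch on $C$,
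$$16V\ge\operatorname{vol}(K_{F/C}+B+eG)\ge2e\,(K_F+B)\cdot G\ge2e\ge r.$$
This is again a contradiction.

**Step 2: the geometry of $F$.** Let $\rho\colon(F,B)\to(Y,B_Y)$ be the log canonical model. Write $\rho_*D^*=\sum a_iB_i$ with $a_i\ge1$. The $B_i$ are components of $B_Y$, and adjunction [Ko, §§3.3, 4.1] gives
$$V=\sum a_i\,(K_Y+B_Y)\cdot B_i=\sum a_i\deg(K_{B_i^\nu}+\operatorname{Diff}).$$
Each degree is positive, and the different has coefficients in $\{1-1/m\}\cup\{1\}$. As in Hurwitz's theorem, such a degree is at least $1/24$, with one exception: $\mathbb P^1$ with coefficients $\frac12,\frac23,\frac67$, of degree $1/42$. Since $V<1/24$, we get $\rho_*D^*=B_1$, and $B_1$ is of this exceptional type.

By inversion of adjunction, $(Y,B_Y)$ is plt near $B_1$, so $B_1$ meets no other component of $B_Y$. As $B_1$ is ample, $B_Y=B_1$ and $\operatorname{div}_Y\omega=0$. By the classification of plt surface germs, the singular points of $Y$ on $B_1$ are three cyclic quotient points of orders $2,3,7$. They are Gorenstein, hence of types $A_1,A_2,A_6$.

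Let $Z\to Y$ be the minimal resolution of these three points; $\rho$ factors through $Z$. The preimage of $B_1$ is a normal crossing configuration $\Gamma$ of ten $(-2)$-curves: a central curve $C_0$ with three arms of lengths $1,2,6$.

Every proper subconfiguration of $\Gamma$ is negative semidefinite. The push-forward of $D$ to $Z$ is big and supported on $\Gamma$, so it contains all ten curves. Thus $d_E=\delta_E\ge c$ for each of them.

**Step 3: comparison with a nef divisor.** The following divisors are those of Liu's extremal surfaces. Let $Z'\to Z$ be the blow-up of the point where $C_0$ meets the long arm, with exceptional curve $E_0$. For $0\le w\le6/11$, put $z=\min\{w/7,1/13\}$. Define $Q_w$ on $Z'$ by the following coefficients, listed outward from $C_0$.

| $C_0$ | short arm | middle arm | $E_0$ | long arm |
|---|---|---|---|---|
| $w$ | $w/2$ | $2w/3,\ w/3$ | $13z$ | $6z,5z,\dots,z$ |

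The divisor $Q_w$ has degree zero on all curves of the arms, and
$$Q_w\cdot C_0=13z-\tfrac{11}6w\ge0,\qquad Q_w\cdot E_0=w-7z\ge0.$$
So $Q_w$ is nef, and
$$Q_w^2=\vartheta(w),\qquad 2\,Q_w\cdot C_0=\vartheta'(w).\tag{3.2}$$

Take $w=\min\{u,c,6/11\}$. We claim that $\operatorname{ord}_EQ_w\le\min\{ua_E,d_E\}$ for every prime divisor $E$ of $F$. Only divisors with centre in $\Gamma$ matter, and for these $a_E$ is the log discrepancy over $Z$.

- The divisor $Q_w$ is at most the pull-back of $w\Gamma$, and $(Z,\Gamma)$ is lc near $\Gamma$. Hence $\operatorname{ord}_EQ_w\le wa_E\le ua_E$.
- If $E$ is a component of $\Gamma$, then $\operatorname{ord}_EQ_w\le w\le c\le d_E$.
- Suppose $E$ is exceptional over $Z$. Write $Q_w\le Q_{6/11}=E_0+\Theta$. The divisor $\Theta$ has multiplicity at most $1$ at every point, so $(Z',\Theta)$ is canonical over a neighbourhood of $\Gamma$. Since $\operatorname{div}_{Z'}\omega=E_0$, this gives $\operatorname{ord}_EQ_w\le a_E-1\le d_E$.

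The claim shows that sections of $mQ_w$ are sections of $mD_u$. Hence $\operatorname{vol}(D_u)\ge\vartheta(\min\{u,c\})$ and $J\ge\Psi(c)$, proving (3.1). The closed formula for $\Psi$ follows from
$$\Psi(0)=0,\qquad\Psi'(c)=3(1-c)\vartheta'(c).\tag{3.3}$$

### 3.4. Families giving the upper bounds

The fibres below are known. For the Sylvester hypersurfaces and their kappa classes see Alexeev [Al], and for the surfaces see [Liu, ALS].

Put $\Pi=\Pi_n$, so that $\sum_{i=0}^n\Pi/\alpha_i=\Pi-1$. Consider the weighted projective bundle over $T=\mathbb P^1$ with fibre coordinates $x_i$ of class $(\Pi/\alpha_i)H$ and $y$ of class $H-F$. Let $\mathcal Y$ be the hypersurface
$$x_0^{\alpha_0}+\dots+x_n^{\alpha_n}+g\,x_n\,y^{\Pi-\Pi/\alpha_n}+h\,y^{\Pi}=0,$$
where $g,h$ are general binary forms of degrees $\Pi-\Pi/\alpha_n$ and $\Pi$. Let $\mathcal B=\{y=0\}\subset\mathcal Y$.

Along $\mathcal B$, the fibres of $\mathcal Y$ and of $\mathcal B$ are quasi-smooth. So there $(\mathcal Y,\mathcal B)$ is an analytically locally trivial family of plt pairs.

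Since $g$ and $h$ have no common zero, the polynomial $x^{\alpha_n}+gx+h$ has at most double roots. Thus the remaining singularities of the fibres have the form $x_0^2+x_1^3+\dots+x_{n-1}^{\alpha_{n-1}}+\zeta^2=0$. They are nodes if $n=1$ and canonical if $n\ge2$. Therefore $(\mathcal Y,w\mathcal B)\to T$ is KSB-stable for rational $0<w\le1$.

By adjunction, $K_{\mathcal Y/T}\sim F$. Hence $L=K_{\mathcal Y/T}+w\mathcal B\equiv wH+(1-w)F$, and $f_*\mathcal O(L)=\mathcal O(1)$. The divisor $\mathcal B$ is a product over $T$, and $H|_{\mathcal B}$ is pulled back from its fibre. So $H^n\cdot\mathcal B=0$ and $H^{n+1}=H^n\cdot F=\Pi^{1-n}$. Thus
$$L^{n+1}=w^n(n+1-nw)\,\Pi^{1-n}.$$
Letting $w\in I$ tend to $c$ proves the upper bound in (b), and also (a) for $c\le7/13$.

Now let $n=2$. Every fibre has points of types $A_1,A_2,A_6$ on $\mathcal B$, so we can construct $Z'$ in the family. We obtain $\mathcal Z'\to T$ with divisors $\mathcal C_0,\mathcal E_0,\mathcal Q_w$, and $K_{\mathcal Z'/T}=F+\mathcal E_0$. Put $L_w=F+\mathcal Q_w$.

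The surface $\mathcal C_0\cong\mathbb P^1\times T$ meets the other components in constant sections. By adjunction, $(F+\mathcal C_0)|_{\mathcal C_0}$ is numerically a multiple of a constant section. The same therefore holds for $(L_w-(1-w)F)|_{\mathcal C_0}$. By (3.2),
$$L_w^2\cdot\mathcal C_0=2(1-w)\,Q_w\cdot C_0=(1-w)\vartheta'(w).$$
On each of the intervals $w<7/13$ and $w>7/13$, every other component whose coefficient varies is a ruled surface on whose fibres $L_w$ has degree zero. Its intersection with $L_w^2$ vanishes. Hence $\frac{d}{dw}L_w^3=3(1-w)\vartheta'(w)$. Since $L_0^3=0$, (3.3) gives $L_w^3=\Psi(w)$.

For rational $w\in[7/13,6/11]$, the divisor $L_w$ is the relative log canonical divisor of $(\mathcal Z',\mathcal Q_w-\mathcal E_0)$. This family has klt fibres, and $L_w$ is relatively nef and big. By the base point free theorem, its relative canonical model $(X,\Delta)$ is a crepant contraction, and so it is KSB-stable.

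The boundary $\Delta$ has the single coefficient $w$ if $w<6/11$, and it is zero if $w=6/11$. All singularities involved are rational, so $f_*\mathcal O(K_{X/T}+\Delta)=f_*\omega_{X/T}=\mathcal O(1)$. The slope is therefore $\Psi(w)$. Take $w=6/11$ if $c\ge6/11$, and let $w\in I$ tend to $c$ if $7/13<c<6/11$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

After resolving $X$, let $\mathcal E=f_*\mathcal O(L)$ generate $M$. Then $M_F^n=d$ and $L^{n+1}\ge M^{n+1}$. We prove the inequalities for $M$, and for any nef $\mathcal E$ of rank $r$ generating it.

**Reduction to global generation.** Apply (T2) with $t=-\eta<0$. Replace $\mathcal E$ by $\tau^*\mathcal E\otimes\mathcal N^{-1}$, and change $X$ and $M$ accordingly. The general fibre and its linear system are unchanged. After division by $\deg\tau$, the numbers $M^{n+1}$ and $\deg\mathcal E$ change by $O(\eta)$, and $\deg_+f_*\mathcal O(mM)$ does not decrease. Letting $\eta\to0$, we may assume that $\mathcal E$ is globally generated.

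**Cutting.** Let $n\ge2$. A general section of $\mathcal E$ vanishes nowhere on $T$. By Bertini's theorem it defines a smooth irreducible $X'\in|M|$, whose general fibre is a general member of the system on $F$. The kernel of $f_*\mathcal O_X(M)\to f_*\mathcal O_{X'}(M)$ is the copy of $\mathcal O_T$ spanned by this section. So $\mathcal E/\mathcal O_T$ is a globally generated subsheaf of $f_*\mathcal O_{X'}(M)$, and it generates $M|_{X'}$. This operation lowers $n$ and $r$ by one. It preserves the top self-intersection of $M$, the number $d$, and $\deg\mathcal E$.

**Proof of (a).** Cut down to a family of curves $C$. If $n\ge2$ and $F$ is not uniruled, then $K_F$ is pseudo-effective [BDPP], and
$$2g(C)-2=(K_F+(n-1)M_F)\cdot M_F^{n-1}\ge d.$$
If $n=1$ and $\lfloor L_F\rfloor$ is special, then again $d\le 2g-2$. Lemma 2.1 now gives the first inequality, and also $d\ge\epsilon(r-n)$, which implies the second.

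**Proof of (b).** Put $\ell_m(X)=\deg_+f_*\mathcal O_X(mM)$. If $n=1$, then $(f_*\mathcal O(mM))^{\ge0}$ contains the image of $\operatorname{Sym}^m\mathcal E$, and so generates $mM$. Lemma 2.1 gives
$$\ell_m(X)\le\Big(\frac{m^2}2+\frac m{2d}\Big)M^2=A_1(m,d)\,M^2.$$
If $n\ge2$, the restriction sequence gives $\ell_m(X)\le\ell_{m-1}(X)+\ell_m(X')$, and $\ell_0(X)=0$. Since $\sum_{j=1}^mA_{n-1}(j,d)=A_n(m,d)$, induction gives
$$\deg_+f_*\mathcal O(mM)\le A_n(m,d)\,M^{n+1}.\tag{4.1}$$

**Sharpness.** We use scrolls from [CTV, §8.1]. Let $S=\mathbb P^1\times\mathbb P^1\to T=\mathbb P^1$, and let $h$ have bidegree $(e,1)$, with degree $e\ge1$ on the fibres. Take $X=\mathbb P_S(\mathcal O(h)\oplus\mathcal O^{n-1})$ with tautological divisor $L$. Then
$$r=e+n,\qquad d=e,\qquad\lambda=e+1,\qquad L^{n+1}=2e.$$
This gives equality in (a) for $\epsilon=1$. A double cover branched along a sufficiently ample smooth divisor has fibres of general type. It preserves $f_*\mathcal O(L)$ and doubles $d$ and $L^{n+1}$, giving equality for $\epsilon=2$.

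For the scroll with $n=1$ we have $\deg f_*\mathcal O(mL)=m(me+1)=A_1(m,e)L^2$. Each additional summand $\mathcal O$ replaces this sequence of degrees by its partial sums. So equality holds in (b). ∎

Let $\mathcal M_{n,v}$ be the moduli stack of KSB-stable varieties, with CM class $\lambda_{CM}$ and determinant classes $\lambda_m$, as in [CTV].

**Corollary 4.1.** *Suppose that, for every $V\in\mathcal M_{n,v}$, the divisor $qK_V$ is Cartier and globally generated, and $K_V$ has volume at least $w>0$ on each component. Then $\lambda_{CM}-\varepsilon\lambda_{mq}$ is ample for every $m\ge1$ and every rational $\varepsilon$ with*
$$0\le\varepsilon<\frac1{q^{n+1}A_n(m,wq^n)}.$$

*Proof.* Take a family over a curve, make a base change, and normalize as in §3.1. On each component, the image of $f_*\mathcal O(qK_{X/T})$ generates $qK_{X/T}$. This image is nef by Fujino's semipositivity theorem [Fu2, Theorem 1.11]. Sum (4.1) over the components, using that $A_n(m,d)$ decreases with $d$. This gives nefness at the endpoint. Finally, $\lambda_{CM}$ is ample [PX]. ∎

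As $m\to\infty$, the endpoint is asymptotic to $(n+1)!/(mq)^{n+1}$. By Riemann–Roch this is asymptotically optimal on any positive-dimensional moduli space. The endpoint in [CTV, Theorem C] is less than $2/(mq)^{n+1}$.

## 5. Families of surfaces

Let $n=2$ and use the notation of §2. Let $m\le\ell$ be the largest index with $P_m^2=0$; if there is none, put $m=r_m=0$.

If $r_m\ge2$, the Stein factorization of $X\to\mathbb P(\mathcal E_m)$ gives, after blow-ups, fibrations
$$X\xrightarrow{\ g\ }S\longrightarrow T$$
with $S$ a smooth surface. Let $G$ be a general fibre of $g$. A prime divisor is *horizontal* if it dominates $S$. We may assume that $M_1,\dots,M_m$ are pulled back from $S$. Put $H_0=M_m-\mu_{m+1}F$, a nef divisor on $S$. Since $N_{m+1}-H_0$ is effective, and by (2.1) applied on $S$,
$$N_{m+1}^3\ge(P_{m+1}\cdot G)\,H_0^2,\qquad H_0^2\ge2\sum_{i\le m}(r_i-1)t_i.\tag{5.1}$$

The following lemma supplies what Xiao's inequalities alone do not give.

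**Lemma 5.1.** *Let a nef bundle $\mathcal A$ generate a divisor $A$ on $X$, and suppose that it induces a pencil of degree $\delta$ on $G$. Let $\mathcal B\subset\mathcal A$ be a nef subsheaf of rank at least $2$ which generates a divisor $H_{\mathcal B}$ pulled back from $S$.*

*After blow-ups, there is a nef divisor $H$ on $S$ with $H_{\mathcal B}\le H\le A$, of degree $a\ge\operatorname{rk}\mathcal B-1$ on the fibres of $S\to T$. Moreover, there are an integer $b\ge0$ and numbers $0\le p\le\mu_{\max}(\mathcal A)$ and $q\ge0$ such that:*

1. *$\deg\mathcal B\le(a+1)p$ and $\deg\mathcal A\le(a+1)p+(b+1)q$;*
2. *$H^2\ge2ap$ and $A^3\ge\delta\big((2a+b)p+(a+2b)q\big)$;*
3. *$A^2\cdot W\ge(W\cdot G)\min\{H^2,2bq\}$ for every effective $\mathbb Q$-divisor $W$.*

*Proof.* Let $Y$ be a resolution of the image of $X$ in $S\times_T\mathbb P(\mathcal A)$. We may assume that $X\to Y$ is a morphism. It has degree $\delta$, and $A$ descends to $Y$. The general fibre of $Y\to S$ is a line, on which the sections of $\mathcal B$ are proportional and have one common zero. These zeros sweep out a prime divisor $\Sigma\subset Y$ birational to $S$.

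Let $\mathcal A'\subset\mathcal A$ consist of the sections vanishing on $\Sigma$. Put $\mathcal A^+=(\mathcal A')^{\ge0}\supset\mathcal B$ and $\mathcal A''=\mathcal A/\mathcal A'$. Ratios of sections of $\mathcal A^+$ are functions on $S$. So, after blow-ups, $\mathcal A^+$ generates a nef divisor $H$ on $S$. On $Y$ the divisor $A-H$ is effective, with horizontal part $\Sigma$.

On a resolution of $\Sigma$, the nef bundle $\mathcal A''$ generates $H'=A|_\Sigma$. Let $a$ and $b$ be the degrees of $H$ and $H'$ on the fibres over $T$, and put
$$p=\frac{\deg\mathcal A^+}{a+1},\qquad q=\frac{\deg\mathcal A''}{b+1}.$$
Then (1) holds. Since $\operatorname{rk}\mathcal A^+\le a+1$, we have $a\ge\operatorname{rk}\mathcal B-1$ and $p\le\mu_{\max}(\mathcal A)$.

Lemma 2.1 gives $H^2\ge2ap$ and $H'^2\ge2bq$. If $b>0$, the Hodge index theorem gives $(bH-aH')^2\le0$, and hence $H\cdot H'\ge bp+aq$. If $b=0$, then $H'$ is the pull-back of the line bundle $\mathcal A''$, and $H\cdot H'=aq$. On $Y$ we have
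$$A^3\ge A^2H+A^2\Sigma\ge AH^2+AH\Sigma+A^2\Sigma=H^2+H\cdot H'+H'^2 .$$
This proves (2).

For (3), we may assume that $W$ is prime and horizontal. If $W$ maps onto $\Sigma$, then $A^2\cdot W=(W\cdot G)H'^2$. Otherwise $(A-H)|_W$ is effective, so $A^2\cdot W\ge(W\cdot G)H^2$. ∎

**Proposition 5.2.** *Let $k\ge3$ be an integer and $\beta=2k^3/(k^2+1)$. Assume:*

*(i) $P_i^2\ge\max\{k-1,\ (k-1)(r_i-3)+2\}$ for $m<i\le\ell$;*

*(ii) if $r_m\ge3$, then $G$ has gonality at least $k-1$ and $L\cdot G\ge k$.*

*Then $L^3\ge\beta\,(\deg\mathcal E-2\mu_1-\mu_\ell)$.*

*Proof.* After a base change, the $\mu_i$ are integers. Note that $\beta\le2k\le3(k-1)$. Put $\rho_i=r_i-2$ for $i<\ell$ and $\rho_\ell=r_\ell-3$. We must show that $N_{\ell+1}^3\ge\beta\sum\rho_it_i$.

For $m<i<\ell$, assumption (i) shows that $2P_i^2+P_{i+1}^2$ is at least $3(k-1)$ if $r_i=3$, and at least $(k-1)(3r_i-8)+6$ if $r_i\ge4$. In both cases it is at least $2k\rho_i$. Also $3P_\ell^2\ge2k\rho_\ell$ if $\ell>m$. So (2.1) gives $N_{i+1}^3-N_i^3\ge\beta\rho_it_i$ for all $i>m$. It is therefore enough to find $j$ with $m\le j\le\ell$ and
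$$N_{j+1}^3\ge\beta\sum_{i\le j}\rho_it_i.\tag{5.2}$$

If $r_m\le2$, take $j=m$; the right side is nonpositive. Otherwise $P_{m+1}\cdot G\ge k-1$ by (ii). By (5.1), the choice $j=m$ works if $P_{m+1}\cdot G\ge k$. It also works if $r_m\le4$, since then $2(r_i-1)\ge3(r_i-2)$ for $i\le m$.

It remains to treat the case $r_m\ge5$ and $P_{m+1}\cdot G=k-1$. Let $j$ be the largest index with $P_j\cdot G=k-1$. By (ii), $j\le\ell$ and $\mathcal E_j$ induces a pencil on $G$.

Let $\mathcal A$ and $\mathcal B$ be the twists of $\mathcal E_j$ and $\mathcal E_m$ by a line bundle of degree $-\mu_{j+1}$. Apply Lemma 5.1 with $\delta=k-1$ and $A=N_j+t_jF$. Then $a\ge4$ and $H^2\ge H_0^2$. The divisor $N_{j+1}-A$ is effective, of degree at least $1$ on $G$. Hence
$$N_{j+1}^3\ge N_{j+1}A^2\ge A^3+\min\{H^2,2bq\}.$$

*Case 1: the minimum is $H^2$.* For $m<i\le j$, the map given by $\mathcal E_i$ factors through the cover $X\to Y$ of degree $k-1$. So $P_i^2\ge(k-1)(r_i-2)$. Now (2.1), (5.1) and the identity $A^3=N_j^3+3t_jP_j^2$ give
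$$N_{j+1}^3\ge kH_0^2+3(k-1)\sum_{m<i\le j}(r_i-2)t_i .$$
This implies (5.2).

*Case 2: the minimum is $2bq$.* We have the two bounds
$$N_{j+1}^3\ge\Phi:=(k-1)(2ap+bp+aq)+2kbq,\qquad N_{j+1}^3\ge(P_{j+1}\cdot G)H^2\ge2kap .$$
Moreover,
$$\sum_{i\le j}\rho_it_i\le\deg\mathcal A-2\mu_{\max}(\mathcal A)\le ap+bq+(q-p).$$
If $q\ge p$, then $\Phi\ge3(k-1)ap+2kbq+(k-1)a(q-p)$, and (5.2) follows.

If $q\le p$, put $x=\sqrt{ap}$ and $y=\sqrt{bq}$. It suffices to show that $N_{j+1}^3\ge\beta(x^2+y^2)$. For $y\le x/k$, this follows from the bound $2kx^2$. For $y\ge x/k$, use $bp+aq\ge2xy$ to get
$$\Phi-\beta(x^2+y^2)\ge2(k-1)(x^2+xy)+2ky^2-\beta(x^2+y^2).$$
The right side increases with $y$ and vanishes at $y=x/k$. ∎

## 6. Proof of Theorem 3

We need a variant of Castelnuovo's classical argument.

**Lemma 6.1.** *Let $F$ be a smooth surface and $V\subset H^0(F,P)$ a free birational system. Suppose that $K_F-(k-3)P$ is effective, where $k\ge3$.*

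*(i) A general fibre $G$ of a fibration of $F$ over a curve has gonality at least $k-1$, and $P\cdot G\ge k$.*

*(ii) Let $U\subset V$ have dimension $w$, define a generically finite map, and have free moving part $Q$. Then $Q^2\ge\max\{k-1,\ (k-1)(w-3)+2\}$.*

*Proof.* (i) Suppose that $G\to\mathbb P^1$ has degree at most $k-2$. The system $V$ separates the points of a general fibre of this map. A product of $k-3$ members of $V$ therefore gives a holomorphic $1$-form on $G$ that is nonzero at exactly one of these points. This contradicts the residue theorem. So the gonality is at least $k-1\ge2$.

The birational series $V|_G$ then has projective dimension at least $2$. Subtracting a point gives $P\cdot G-1\ge k-1$.

(ii) Let $\delta$ be the degree of the map and $e\ge w-2$ the degree of its image, so that $Q^2=\delta e$. If $\delta\ge k-1$, we are done. Let $\delta\le k-2$.

Two general members of the moving part meet in a reduced set $\Xi$, which avoids any prescribed proper closed subset. It maps $\delta$-to-one onto $e$ points in linearly general position in $\mathbb P^{w-3}$. By the residue theorem, no section of $K_F+2Q$ is nonzero at exactly one point of $\Xi$.

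Suppose that $e-1\le(k-\delta)(w-3)$, and fix $\xi\in\Xi$. Choose $\delta-1$ members of $V$ covering the other points of $\Xi$ with the same image as $\xi$. Choose $k-\delta$ members of the moving part of $U$ covering the remaining points of $\Xi\setminus\{\xi\}$. All of these can be chosen to miss $\xi$. The divisor
$$K_F+2Q-(\delta-1)P-(k-\delta)Q=\big(K_F-(k-3)P\big)+(k-2-\delta)(P-Q)$$
has a fixed effective representative, which misses $\Xi$. The product is a section of $K_F+2Q$ that is nonzero at $\xi$ and vanishes on the rest of $\Xi$, a contradiction.

Thus $e\ge(k-\delta)(w-3)+2$. This forces $w\ge4$, since $e=1$ when $w=3$. Since $\delta(k-\delta)\ge k-1$, the claim follows. ∎

**Proof of the inequality.** Since $F$ has canonical singularities, $K_F-sM_F$ is effective on the resolution. As in §4, reduce to $\mathcal E$ globally generated and cut $n-2$ times. The system on the resulting surfaces is birational, and by adjunction $K_F-(k-3)M_F$ is effective.

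Lemma 6.1 verifies the hypotheses of Proposition 5.2 with $L=M$. By (2.2), $2\mu_1+\mu_\ell\le2M^3/d$. Hence $\lambda\le(1/\beta+2/d)M^3$. Finally, $M^3$ is at most the original $L^{n+1}$.

**Optimality.** Take $S$ and $h$ as in §4, with $e\ge2$. Let
$$\mathbb P=\mathbb P_S\big(\mathcal O(kh)\oplus\mathcal O(h)\oplus\mathcal O^{n-1}\big),$$
with tautological class $\xi$ and coordinates $x\in H^0(\xi-kh)$ and $y\in H^0(\xi-h)$. For general $\varphi\in H^0((k-1)\xi)$, put
$$X=\{y^k=x\varphi\},\qquad L=\xi|_X.$$
By Bertini's theorem, $X$ and $F$ are smooth away from $x=y=\varphi=0$. There they have transversal $A_{k-1}$ singularities, which are canonical.

The system $|L_F|$ is free, and it is an embedding away from $x=y=0$. Adjunction gives $K_F\sim sL_F+(e-2)G$, where $G$ is a fibre of $F\to\mathbb P^1$. So $(\mathrm S)$ holds.

We have $\xi^{n+2}=(k^2+k+1)h^2$, $\xi^{n+1}h=(k+1)h^2$ and $h^2=2e$. Since $X\sim k\xi-kh$, it follows that
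$$L^{n+1}=2k^3e,\qquad d=k^2e,\qquad f_*\mathcal O(L)=\mathcal O(k)^{ke+1}\oplus\mathcal O(1)^{e+1}\oplus\mathcal O^{n-1}.$$
Consequently
$$\frac{\lambda}{L^{n+1}}=\frac{k^2+1}{2k^3}+\frac{k+1}{2kd},$$
and $d$ can be arbitrarily large. ∎

## 7. Proof of Theorem 4

Rename the given threefold $X_0$, and let $\pi\colon X\to X_0$ be a resolution. Put $L=\pi^*K_{X_0/T}$, $\mathcal E=f_*\omega_{X_0/T}$ and $\lambda=\deg\mathcal E$. Both $L$ and $\mathcal E$ are nef, by the relative base point free theorem and (T3). We may assume $\mathcal E\ne0$, and we use the notation of §5. By (2.2), it suffices to prove
$$L^3\ge\tfrac{26}5\Lambda,\qquad\text{where }\Lambda=\lambda-3\mu_1,\tag{7.1}$$
and we may assume $\Lambda>0$.

The inequality $d\ge\epsilon(r-n)$ of §4 gives $P_i^2\ge2(r_i-2)$ for $m<i\le\ell$. For $k=3$ we have $\beta=27/5$. So Proposition 5.2 proves (7.1) unless $r_m\ge3$ and $L\cdot G\le2$.

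In that case, let $G_0$ be the image of $G$ on the minimal model of $F$, whose canonical divisor we denote by $K$. Since $r_m\ge3$, we have $2\ge K\cdot G_0\ge2G_0^2\ge0$. Also $K\cdot G_0>0$, and $K\cdot G_0+G_0^2$ is even. Hence $K\cdot G_0=2$ and $G_0^2=0$. So $G$ has genus $2$ and $L\cdot G=2$.

The next estimate is a relative analogue of the genus two estimates used for the Noether inequality of threefolds; compare [CCJ].

**Lemma 7.1.** *Let $H\le L$ be a nef integral divisor on $S$, of degree $a\ge2$ on the fibres of $S\to T$. Then*
$$L^3\ge\frac{26}9\cdot\frac{a-2}a\,H^2.$$

*Proof.* Since $L^3\ge2H^2$, we may assume $a>4$ and $H^2>0$. By flattening [Vi, Lemma 7.3], we may assume that every divisor contracted by $g$ to a point is $\pi$-exceptional.

Write $K_{X/T}\sim H+D$ with $D$ effective and, after blow-ups, with normal crossing support. Its horizontal part $D_h$ has degree $2$ on $G$, so $(X,\frac12D_h)$ is lc. For rational $0<\tau<(a-4)/(3a)$ we have
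$$\tfrac32(K_{X/T}-\tau H)\sim_{\mathbb Q}\big(K_{X/S}+\tfrac12D_h\big)+\big(K_{S/T}+\tfrac{1-3\tau}2H\big)+\tfrac12(D-D_h).$$

The second summand is big on $S$. To see this, apply (T3) to $S\to T$ with a general boundary $\mathbb Q$-linearly equivalent to $\frac2aH$ plus a small ample divisor. It shows that $K_{S/T}+\frac2aH$ is pseudo-effective. Moreover, $(1-3\tau)/2>2/a$ and $H$ is big.

Twice the first summand is free on $G$, and its direct image on $S$ is weakly positive by (T3). So, given a horizontal prime divisor $\Sigma$, we can write
$$K_{X/T}-\tau H\sim_{\mathbb Q}R-E,$$
with $R,E\ge0$, $\Sigma\not\subset\operatorname{Supp}R$, and $E$ contracted by $g$ to points. The divisor $E$ accounts for the reflexive hull in (T3).

Since $K_{X/T}-L$ is effective and $\pi$-exceptional, we get $L-\tau H\sim_{\mathbb Q}R'$ with $R'\le R$ and $\pi_*R'\ge0$. The divisor $-R'$ is $\pi$-nef, so the negativity lemma gives $R'\ge0$. Thus $(L-\tau H)|_\Sigma$ is pseudo-effective for every horizontal $\Sigma$.

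Now $W=L-H$ is effective of degree $2$ on $G$. Therefore
$$L^3=LH^2+LHW+L^2W\ge2(1+\tau+\tau^2)H^2 .$$
Letting $\tau\to\frac13-\frac4{3a}$ gives $L^3\ge\big(\frac{26}9-\frac{40}{9a}\big)H^2$, which implies the claim. ∎

If $m=\ell$, apply Lemma 7.1 to $H=M$ and put $p=\lambda/(a+1)\le\mu_1$. By Lemma 2.1, $H^2\ge2ap$. Hence $L^3\ge\frac{52}9(a-2)p\ge\frac{52}9\Lambda$, and (7.1) holds.

If $m<\ell$, then $\mathcal E$ induces the canonical pencil on $G$. Apply Lemma 5.1 with $\mathcal A=\mathcal E$, $\mathcal B=\mathcal E_m$ and $\delta=2$. Then $a\ge2$. Put $x=\sqrt{(a-2)p}$. There are three cases.

*Case $x^2\ge\frac9{10}\Lambda$.* Lemma 7.1 gives $L^3\ge\frac{52}9x^2\ge\frac{26}5\Lambda$.

*Case $x^2\le\frac25\Lambda$.* By (2.1) and (5.1),
$$L^3\ge4\sum_{i\le m}(r_i-1)t_i+6\sum_{i>m}(r_i-2)t_i\ge6(\lambda-2\mu_1)-2\deg\mathcal E_m .$$
Since $\deg\mathcal E_m\le(a+1)p\le x^2+3\mu_1$, we get $L^3\ge6\Lambda-2x^2\ge\frac{26}5\Lambda$.

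*Remaining case.* Put $y=\sqrt{\Lambda-x^2}$. Then $y^2\le(b+1)q$ by Lemma 5.1(1). Also $\frac13\le y/x\le3$, so $10xy\ge3(x^2+y^2)$. By Lemma 5.1(2),
$$L^3\ge2\big(2(a-2)p+(b+1)p+(a-2)q+2(b+1)q\big)\ge4(x^2+xy+y^2)\ge\tfrac{26}5\Lambda .$$

This proves (7.1). Optimality follows from the families of [HZ, §2.4]. For each integer $e\ge3$ they have
$$K_F^2=8(e-1),\qquad\frac{K_{X/T}^3}{\deg f_*\omega_{X/T}}=\frac{52e-48}{10e-4},$$
and this ratio tends to $26/5$. ∎
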